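# A short proof of the $L^q$–$L^r$ estimates for the exterior Oseen flow with Navier slip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hishida proved $L^q$–$L^r$ decay estimates for the Oseen semigroup in a three-dimensional exterior domain with the Navier slip-with-friction condition. We derive them, in the full range of exponents and uniformly for bounded drift, from the energy inequality and one Duhamel formula. A monotone quantity gives boundedness in $L^q$, and testing the vorticity gives the gradient estimate. The proof needs no resolvent analysis near the origin, no interior problem and no pressure estimate. We also give a short proof of the accompanying theorem on the resolvent set.

## 1. Introduction

Let $\Omega\subset\mathbb R^3$ be an exterior domain with $C^{2,1}$ boundary and $\mathbb R^3\setminus\Omega\subset B_1$, where $B_R=\{|x|<R\}$. Let $\nu$ be the unit normal pointing out of $\Omega$. We write $B=B_2$, $\mathbb Du=\frac12(\nabla u+\nabla u^\top)$ and $(u,v)=\int_\Omega u\cdot\bar v$. The subscript $\tau$ denotes the tangential part.

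For $1<q<\infty$, let $L^q_\sigma$ be the closure in $L^q(\Omega)$ of the solenoidal test fields $C^\infty_{c,\sigma}(\Omega)$. It consists of the $L^q$ fields whose extension by zero is divergence free. The Helmholtz projection $P:L^q\to L^q_\sigma$ is bounded, symmetric and independent of $q$ [8].

For $\eta\in\mathbb R^3$ and a real function $\alpha$ on $\partial\Omega$, define $L=L_q$ by
$$
Lu=-P(\Delta u+\eta\cdot\nabla u),\qquad
D(L_q)=\{u\in W^{2,q}\cap L^q_\sigma:\ [2(\mathbb Du)\nu]_\tau+\alpha u=0\text{ on }\partial\Omega\}.
$$
Put $T(t)=e^{-tL}$. The standing assumption is
$$
\alpha\ge\tfrac12\,\eta\cdot\nu\quad\text{on }\partial\Omega. \tag{1}
$$

**Theorem 1.** *Let $\alpha$ be Lipschitz, assume (1), and let $|\eta|+\|\alpha\|_{C^{0,1}}\le m$. Let $1<q<\infty$, $q\le r\le\infty$ and $\sigma=\frac32(\frac1q-\frac1r)$. There is $C=C(\Omega,m,q,r)$ such that, for all $t>0$ and $f\in L^q_\sigma$,*
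$$
\|T(t)f\|_r\le Ct^{-\sigma}\|f\|_q, \tag{2}
$$
$$
\|\nabla T(t)f\|_r\le Ct^{-\frac12-\sigma}(1+t)^{\max\{\frac12-\frac3{2r},\,0\}}\|f\|_q. \tag{3}
$$

This contains the main theorem of Hishida [3, Theorem 2.2], in which $0\le\alpha\in C^1$, and $r<\infty$ in (3). His result on the resolvent set is treated in Section 5 and is not needed for Theorem 1.

### Previous proofs

The Stokes case $\eta=0$ with full slip is due to Shimada and Yamaguchi [11]. The proof in [3] follows the spectral method developed for the no-slip condition by Iwashita [5] and by Kobayashi and Shibata [6]. It solves an interior problem, builds a parametrix, and inverts the remainder by a uniqueness theorem and Fredholm theory. It then transfers the fractional regularity of the whole-space resolvent on the imaginary axis, proved in [6], to the exterior resolvent. This yields local energy decay. Two further cut-off arguments, for which [3] refers to the literature, give the theorem.

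For the no-slip condition there is also an approach by energy and duality, due to Maremonti and Solonnikov [7] and, with drift, to Hishida [1, 2]. In [1], boundedness in $L^q$ is reached by a bootstrap in the exponent. The gradient estimate in [2] then requires local energy decay and an analysis of $\partial_tu$ and the pressure. Hishida and Jin [4] recently pursued both approaches for a fluid–structure problem with the Navier condition.

### What is new

From [7, 1] we take the idea of combining energy, duality and comparison with the whole-space flow. We also use Nash's differential inequality [9] and the classical device of cutting off a vector potential. The simplification comes from two arguments that, to my knowledge, are new in this problem.

1. For a solution $u$, put $M(t)=1+\int_0^t\|u\|_6\,ds$. Then $M$ controls $\|u\|_q$ for $q<6/5$, and $\|u\|_2^\varepsilon+cM^\varepsilon$ is nonincreasing for suitable $\varepsilon,c>0$. This gives (2) for all finite exponents without iteration.
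2. The same Duhamel formula, applied to the adjoint with the curl of a test field as datum, bounds the vorticity. This gives (3) for all finite $r$ at once, including the critical value $r=3$.

We use textbook tools: the Helmholtz decomposition, analytic semigroups, interpolation, and the Sobolev, Korn and Calderón–Zygmund inequalities. The only other input is the following result, which [3] also uses to define the semigroup. We need it only for $\eta=0$, $\alpha=0$ and large $|\lambda|$, where it carries no information about decay.

**Theorem A** (Shibata and Shimada [10]). *Let $1<q<\infty$, $|\arg\lambda|\le3\pi/4$ and $|\lambda|\ge\lambda_0(\Omega,q)$. Let $F\in L^q(\Omega)$ and $h\in W^{1,q}(\Omega)$, with $\nu\cdot h=0$ on $\partial\Omega$. There is a unique $u\in W^{2,q}\cap L^q_\sigma$ with $\lambda u-P\Delta u=PF$ and $[2(\mathbb Du)\nu]_\tau=h$ on $\partial\Omega$. It satisfies*
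$$
N_\lambda(u):=|\lambda|\|u\|_q+|\lambda|^{1/2}\|\nabla u\|_q+\|\nabla^2u\|_q
\le C\big(\|F\|_q+|\lambda|^{1/2}\|h\|_q+\|\nabla h\|_q\big).
$$

In Sections 2–4 the hypotheses of Theorem 1 are in force, and the constants $c,C>0$ depend only on $\Omega$, $m$ and the exponents.

## 2. Short times and energy

This section collects standard facts. For $u\in D(L_q)$ and $v\in W^{1,q'}\cap L^{q'}_\sigma$, integration by parts gives
$$
(Lu,v)=a(u,v):=2(\mathbb Du,\mathbb Dv)-(\eta\cdot\nabla u,v)+\int_{\partial\Omega}\alpha\,u\cdot\bar v. \tag{4}
$$
Let $L^*$, $T^*$ and $a^*$ be the objects defined by the parameters
$$
\eta^*=-\eta,\qquad \alpha^*=\alpha-\eta\cdot\nu .
$$
Integrating the drift term by parts shows that $a(u,v)=\overline{a^*(v,u)}$. Moreover, $\alpha^*-\frac12\eta^*\cdot\nu=\alpha-\frac12\eta\cdot\nu$. Since we do not require $\alpha\ge0$, the starred parameters satisfy our hypotheses, with $Cm$ in place of $m$. Hence **everything proved for $T$ also holds for $T^*$.**

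**Lemma 1.** *The operator $-L_q$ generates an analytic semigroup on $L^q_\sigma$. These semigroups agree for different $q$, and $(T(t)f,g)=(f,T^*(t)g)$. Estimates (2) and (3) hold for $0<t\le2$.*

*Proof.* Extend $\alpha$ to a bounded Lipschitz function on $\Omega$, and let $f\in L^q_\sigma$. Given $v\in W^{2,q}\cap L^q_\sigma$, let $u$ be the solution in Theorem A with $F=f+\eta\cdot\nabla v$ and $h=-\alpha v$. The map $v\mapsto u$ has Lipschitz constant at most $C|\lambda|^{-1/2}$ in the norm $N_\lambda$. So for large $|\lambda|$ in the sector, $\lambda+L_q$ is bijective and $N_\lambda((\lambda+L_q)^{-1}f)\le C\|f\|_q$. This gives generation and
$$
\|T(t)f\|_q+t\|T(t)f\|_{W^{2,q}}\le C\|f\|_q\qquad(0<t\le2). \tag{5}
$$

Let $q\le r<\infty$ with $\frac1q-\frac1r\le\frac13$. Then $D(L_q)\subset W^{1,r}$ and $D(L^*_{r'})\subset W^{1,q'}$, so (4) gives $(L_qu,v)=(u,L^*_{r'}v)$ on these domains. Thus, for large real $\lambda$,
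$$
((\lambda+L_q)^{-1}f,g)=(f,(\lambda+L^*_{r'})^{-1}g)\qquad(f\in L^q_\sigma,\ g\in L^{r'}_\sigma).
$$
The case $q=r$ gives duality. The general case then shows that the resolvents of $L_q$ and $L_r$, and hence the semigroups, agree on $L^q_\sigma\cap L^r_\sigma$.

Finally, (5) and the Gagliardo–Nirenberg inequality give (2) and (3) for $t\le2$ when $\sigma<\frac12$. The semigroup property removes this restriction on $\sigma$. ∎

**Lemma 2.** *There is $\gamma=\gamma(\Omega)\in(0,1]$ such that, for $u\in D(L_2)$,*
$$
\operatorname{Re}(Lu,u)=2\|\mathbb Du\|_2^2+\int_{\partial\Omega}\big(\alpha-\tfrac12\eta\cdot\nu\big)|u|^2
\ \ge\ \gamma\big(\|\nabla u\|_2^2+\|u\|_6^2\big). \tag{6}
$$
*In particular, $T(t)$ is a contraction on $L^2_\sigma$.*

*Proof.* The equality follows from (4), and the boundary term is nonnegative by (1). Korn's inequality in the bounded domain $\Omega\cap B$ gives a rigid motion $\rho$ with $\|u-\rho\|_{H^1(\Omega\cap B)}\le C\|\mathbb Du\|_2$. Extend $u-\rho$ into the obstacle by a Sobolev extension operator and add $\rho$ back. This extends $u$ to a field $U\in H^1(\mathbb R^3)$ with $\|\mathbb DU\|_2\le C\|\mathbb Du\|_2$. On $\mathbb R^3$ we have $c\|U\|_6^2\le\|\nabla U\|_2^2\le2\|\mathbb DU\|_2^2$. ∎

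## 3. The Duhamel formula

Put $\Lambda=\Delta+\eta\cdot\nabla$. On $\mathbb R^3$ it generates the translated heat flow $S(t)\psi=(e^{t\Delta}\psi)(\cdot+t\eta)$, which commutes with derivatives and satisfies
$$
\|\nabla^kS(t)\psi\|_r\le Ct^{-\frac k2-\frac32(\frac1p-\frac1r)}\|\psi\|_p\qquad(1\le p\le r\le\infty). \tag{7}
$$

Fix a smooth function $\chi$ with $\chi=0$ on $B_1$ and $1-\chi\in C_c^\infty(B)$. For a vector field $\psi$ on $\mathbb R^3$ with mean value $\psi_B$ over $B$, define
$$
J\psi=\operatorname{curl}\big(\chi(\psi-\psi_B)\big)=\chi\operatorname{curl}\psi+\nabla\chi\times(\psi-\psi_B),
$$
$$
K\psi=\Lambda J\psi-J\Lambda\psi
=\operatorname{curl}\big(2(\nabla\chi\cdot\nabla)\psi+(\Lambda\chi)(\psi-\psi_B)\big)+\nabla\chi\times(\Lambda\psi)_B .
$$
Both fields are solenoidal and vanish near the obstacle, and $K\psi$ is supported in $B$. Poincaré's inequality on $B$ gives, for $1\le p\le\infty$ and $k=0,1,2$,
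$$
\|J\psi\|_{W^{k,p}}\le C\|\nabla\psi\|_{W^{k,p}(\mathbb R^3)},\qquad
\|K\psi\|_p\le C\|\nabla\psi\|_{W^{1,p}(B)}. \tag{8}
$$

Let $\psi\in\bigcap_kH^k(\mathbb R^3)$ and $w(t)=JS(t)\psi$. Since $w$ and $\Lambda w$ are solenoidal and vanish near the obstacle, we have $w(t)\in D(L_2)$ and $Lw=-\Lambda w$. Hence $w'+Lw=-KS(t)\psi$, and Duhamel's formula reads
$$
\boxed{\;T(t)J\psi=JS(t)\psi+\int_0^tT(t-s)\,KS(s)\psi\,ds.\;} \tag{9}
$$

**Lemma 3.** *Let $3<p<\infty$, $f\in C^\infty_{c,\sigma}(\Omega)$ and $\|f\|_p\le1$. Then*
$$
T(t)f=w(t)+T(t)h_0+\int_0^tT(t-s)h(s)\,ds, \tag{10}
$$
*where $h_0,h(s)\in C^\infty_{c,\sigma}(\Omega\cap B)$ and*
$$
\|w(t)\|_p+\|h_0\|_p\le C,\qquad
\|h(s)\|_p\le C\big(s^{-\frac12}+s^{-\frac3{2p}}\big).
$$
*Moreover, $\|w(t)\|_{W^{1,\infty}}\le Ct^{-\frac3{2p}}$ for $t\ge1$.*

*Proof.* Extend $f$ by zero and let $\psi=\operatorname{curl}(-\Delta)^{-1}f$. Then $\operatorname{curl}\psi=f$, and $\psi\in\bigcap_kH^k$ because $|\hat\psi|\le|\hat f|/|\xi|$. The Calderón–Zygmund inequality gives $\|\nabla\psi\|_p\le C$. Put
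$$
w(t)=JS(t)\psi,\qquad h_0=f-J\psi,\qquad h(s)=KS(s)\psi .
$$
Then (10) is (9). The bounds follow from (8) and from (7) applied to $\nabla\psi$. For $h$, use $\|h(s)\|_p\le C\|\nabla S(s)\nabla\psi\|_p+C\|S(s)\nabla\psi\|_\infty$. ∎

## 4. Proof of Theorem 1

### Step 1. Estimate (2) for finite $r$

Fix $1<q<6/5$ and $f\in L^q_\sigma$ with $\|f\|_q\le1$. Put
$$
u(t)=T(t+1)f,\qquad y(t)=\|u(t)\|_2,\qquad M(t)=1+\int_0^t\|u(s)\|_6\,ds .
$$
By Lemmas 1 and 2,
$$
\|u(0)\|_q\le C,\qquad y(t)\le y(0)\le C,\qquad -yy'\ge\gamma\|u\|_6^2. \tag{11}
$$

Let $\varphi\in C^\infty_{c,\sigma}(\Omega)$ with $\|\varphi\|_{q'}\le1$. Apply Lemma 3 to $T^*(t)\varphi$ with $p=q'$, and pair the result with $u(0)$:
$$
(u(t),\varphi)=(u(0),w(t))+(u(t),h_0)+\int_0^t(u(t-s),h(s))\,ds .
$$
Recall that $p>6$ and that $h_0$ and $h(s)$ are supported in $B$. The first two terms are therefore bounded. For $s\le1$ the integrand is at most $y(t-s)\|h(s)\|_2\le Cs^{-1/2}$ in modulus. For $s\ge1$ it is at most $\|u(t-s)\|_6\|h(s)\|_{6/5}\le C\|u(t-s)\|_6$. Taking the supremum over $\varphi$ gives
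$$
\|u(t)\|_q\le CM(t). \tag{12}
$$

Let $\varepsilon=\frac{6-5q}{6-3q}\in(0,\frac13)$, so that $\frac{2-\varepsilon}2=\frac{1-\varepsilon}q+\frac16$. Hölder's inequality gives $y^{2-\varepsilon}\le\|u\|_q^{1-\varepsilon}\|u\|_6$. By (12),
$$
\|u\|_6\ge c\,y^{2-\varepsilon}M^{\varepsilon-1}. \tag{13}
$$
We may work on the interval where $y>0$, since $u$ vanishes afterwards. In the last inequality of (11), bound one factor $\|u\|_6$ from below by (13) and write the other as $M'$. This gives $-yy'\ge c\,y^{2-\varepsilon}M^{\varepsilon-1}M'$, that is,
$$
\boxed{\;\frac d{dt}\big(y^\varepsilon+cM^\varepsilon\big)\le0.\;}
$$
Hence $M\le C$, and so $\|u(t)\|_q\le C$ for all $t$.

Now (11) and (13) give Nash's differential inequality $-yy'\ge c\,y^{4-2\varepsilon}$, or $(y^{2\varepsilon-2})'\ge c$. Therefore
$$
y(t)\le Ct^{-\frac1{2-2\varepsilon}}=Ct^{-\frac32(\frac1q-\frac12)} .
$$

Together with Lemma 1, this proves (2) for the exponent pairs $(q,q)$ and $(q,2)$, for both $T$ and $T^*$. Duality gives the pairs $(q',q')$ and $(2,q')$, and $T(t)=T(t/2)T(t/2)$ then gives $(q,q')$. The Riesz–Thorin theorem, applied to $T(t)P$, gives every pair $(q_1,r_1)$ with $q\le q_1\le r_1\le q'$. Since $q$ may be arbitrarily close to $1$, (2) holds for all finite exponents.

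### Step 2. The case $r=\infty$

We prove that, for $1<q<\infty$,
$$
\|T(t)f\|_{W^{1,\infty}}\le Ct^{-\frac3{2q}}\|f\|_q\qquad(t\ge1). \tag{14}
$$
By Lemma 1, Step 1 and the semigroup property, it suffices to treat $q>3$ and $t\ge2$. By density we may take $f\in C^\infty_{c,\sigma}(\Omega)$ with $\|f\|_q\le1$. Put $b=\frac3{2q}<\frac12$.

If $h\in L^q_\sigma$ is supported in $B$, then for all $s>0$
$$
\|T(s)h\|_{W^{1,\infty}}\le Ck(s)\|h\|_q,\qquad k(s)=\min\{s^{-\frac12-b},\,s^{-\frac54}\}.
$$
For $s\le2$ this is Lemma 1. For $s\ge2$, Lemma 1 and Step 1 give
$$
\|T(s)h\|_{W^{1,\infty}}\le C\|T(s-1)h\|_{12}\le Cs^{-5/4}\|h\|_{12/11}.
$$

The function $k$ is integrable on $(0,\infty)$. Apply Lemma 3 with $p=q$ and split the integral at $t/2$:
$$
\|T(t)f\|_{W^{1,\infty}}
\le C\Big(t^{-b}+t^{-\frac54}+t^{-\frac54}\int_0^{t/2}(s^{-\frac12}+s^{-b})\,ds+t^{-b}\int_0^\infty k\Big)\le Ct^{-b}.
$$
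This proves (14), and hence (2) and (3) for $r=\infty$.

### Step 3. The gradient for finite $r$

Let $1<r<\infty$, $b=\frac3{2r}\in(0,\frac32)$, and $u(t)=T(t)f$ with $f\in L^r_\sigma$, $\|f\|_r\le1$. We prove that
$$
\|\nabla u(t)\|_r\le Ct^{-\min\{\frac12,\,b\}}\qquad(t\ge1). \tag{15}
$$

Let $E=\{|x|>3\}$. Apply the whole-space inequality $\|\nabla v\|_r\le C(\|\operatorname{curl}v\|_r+\|\operatorname{div}v\|_r)$ to $v=\chi(\cdot/3)\,u(t)$. This field vanishes on $B_3$ and equals $u(t)$ outside $B_6$, so
$$
\|\nabla u(t)\|_r\le C\|\operatorname{curl}u(t)\|_{L^r(E)}+C\|u(t)\|_{W^{1,\infty}} .
$$
The last term is at most $Ct^{-b}$ by (14). It remains to bound the vorticity on $E$.

Let $\psi\in C_c^\infty(E)$ with $\|\psi\|_{r'}\le1$. Then $J\psi=\operatorname{curl}\psi$. Pair $f$ with formula (9) for $T^*$, in which $S$ and $K$ have drift $-\eta$:
$$
(\operatorname{curl}u(t),\psi)=(f,JS(t)\psi)+\int_0^t(u(t-s),KS(s)\psi)\,ds. \tag{16}
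$$
By (7) and (8), the first term on the right is at most $Ct^{-1/2}$ in modulus.

For the integral we use the two bounds
$$
\|u(t-s)\|_{L^1(\Omega\cap B)}\le C(1+t-s)^{-b},
$$
$$
\|KS(s)\psi\|_\infty\le C\|\nabla S(s)\psi\|_{W^{1,\infty}(B)}\le C(1+s)^{b-2}.
$$
The first follows from (14) and Lemma 1. For $s\ge1$ the second follows from (7), since $\frac12+\frac3{2r'}=2-b$. For $s\le1$ it holds because $\operatorname{dist}(B,E)=1$, and each derivative of the kernel $(4\pi s)^{-3/2}e^{-|x-s\eta|^2/4s}$ is bounded in $L^r(\{|x|\ge1\})$, uniformly for $s\le1$ and $|\eta|\le m$.

With the substitution $z=\frac{1+s}{1+t-s}$, the integral in (16) is thus bounded by a constant times
$$
\int_0^t(1+t-s)^{-b}(1+s)^{b-2}\,ds=\frac1{2+t}\int_{1/(1+t)}^{1+t}z^{b-2}\,dz .
$$
This is $O(t^{-b})$ if $b<1$, $O(t^{-1}\log(1+t))$ if $b=1$, and $O(t^{b-2})$ if $b>1$. Since $b<\frac32$, it is $O(t^{-\min\{1/2,b\}})$ in each case. Taking the supremum over $\psi$ proves (15).

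Finally, let $1<q\le r$, $f\in L^q_\sigma$ and $t\ge2$. By (15) and (2),
$$
\|\nabla T(t)f\|_r\le Ct^{-\min\{\frac12,\frac3{2r}\}}\|T(t/2)f\|_r\le Ct^{-\sigma-\min\{\frac12,\frac3{2r}\}}\|f\|_q .
$$
This is (3) for $t\ge2$, and Lemma 1 covers $t\le2$. Theorem 1 is proved. ∎

## 5. The resolvent set

The operators $J$ and $K$ also give the companion result [3, Theorem 2.1]. Let $\kappa(x)$ be the minimum of $0$ and the two eigenvalues of the Weingarten map $-\nabla\nu$ at $x\in\partial\Omega$. With $\gamma$ from Lemma 2, put
$$
\Pi_\gamma=\{\lambda\in\mathbb C:\ |\eta|^2\operatorname{Re}\lambda+\gamma(\operatorname{Im}\lambda)^2\le0\}.
$$

**Theorem 2.** *Let $\eta\ne0$ and $1<q<\infty$, and let $\alpha$ be Lipschitz and satisfy (1). Then the spectrum of $-L_q$ lies in $\Pi_\gamma$. In particular, every $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$ is in the resolvent set. If $\alpha+\kappa\ge\frac12\eta\cdot\nu$, the spectrum lies in $\Pi_1$.*

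*If $\alpha$ is only continuous, the same holds for the variational realization of $L_q$. This is a closed extension of $L_q$ whose resolvent agrees on $L^2_\sigma\cap L^q$ with that of the operator defined by the form $a$ on $H^1\cap L^2_\sigma$.*

In [3] the result is stated for continuous $\alpha$ with the $W^{2,q}$ domain. The remark at the end shows that in this generality an extension is necessary.

*Proof.* In (a) and (b), $\alpha$ is Lipschitz.

**(a) The case $q=2$.** We use the energy computation of [3] to locate the numerical range. For $u\in D(L_2)$ with $\|u\|_2=1$, (4) and (6) give
$$
|\operatorname{Im}(Lu,u)|\le|\eta|\|\nabla u\|_2,\qquad \operatorname{Re}(Lu,u)\ge\gamma\|\nabla u\|_2^2. \tag{17}
$$
Since $u$ is solenoidal and tangent to $\partial\Omega$,
$$
2\|\mathbb Du\|_2^2-\|\nabla u\|_2^2=\int_{\partial\Omega}\nu\cdot(\bar u\cdot\nabla)u=-\int_{\partial\Omega}u\cdot(\bar u\cdot\nabla)\nu\ge\int_{\partial\Omega}\kappa|u|^2 .
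$$
So under the curvature condition (17) holds with $\gamma=1$, and in that case we use this value below.

By (17), the numerical range of $-L_2$ lies in $\Pi_\gamma$. The complement of $\Pi_\gamma$ is connected and meets the resolvent set, by Lemma 1. Hence $R(\lambda)=(\lambda+L_2)^{-1}$ exists for all $\lambda\notin\Pi_\gamma$, with norm at most $1/\operatorname{dist}(\lambda,\Pi_\gamma)$.

**(b) Other exponents.** Let $\lambda\notin\Pi_\gamma$, $q>2$ and $f\in L^2_\sigma\cap L^q$. The symbol $\lambda+|\xi|^2-i\eta\cdot\xi$ does not vanish, because $-|\xi|^2+i\eta\cdot\xi\in\Pi_1\subset\Pi_\gamma$. Put
$$
\psi=\operatorname{curl}(-\Delta)^{-1}f\in L^6(\mathbb R^3),\qquad \phi=(\lambda-\Lambda)^{-1}\psi .
$$
Mikhlin's theorem gives $\|\nabla\psi\|_p+\|\nabla\phi\|_{W^{2,p}}\le C\|f\|_p$ for $p=2,q$. So $J\phi\in D(L_2)$ and $(\lambda+L)J\phi=J\psi-K\phi$. Therefore
$$
R(\lambda)f=J\phi+R(\lambda)(f-J\psi+K\phi).
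$$
The field $f-J\psi+K\phi$ is supported in $B$, so by (8) its $L^2$ norm is at most $C\|f\|_q$. Since $D(L_2)\subset H^2\subset L^q$, we obtain $\|R(\lambda)f\|_q\le C\|f\|_q$. For $q<2$ the same bound follows by duality from the bound for $L^*$.

Thus $R(\lambda)$ extends boundedly to $L^q_\sigma$, and the extensions satisfy the resolvent identity. For large real $\lambda$ they equal $(\lambda+L_q)^{-1}$, by Lemma 1. The resolvent identity then gives this equality for every $\lambda\notin\Pi_\gamma$.

**(c) Continuous $\alpha$.** We first check that the bounds in (b) depend on a Lipschitz $\alpha$ only through $\sup|\alpha|$. Only the embedding $D(L_2)\subset L^q$, $q>2$, needs attention.

Let $A$ be the operator with $\eta=0$ and $\alpha=0$, and fix a large $\mu>0$. For $z\in D(L_2)$, $g\in C^\infty_{c,\sigma}(\Omega)$ and $v=(\mu+A)^{-1}g$, formula (4) gives
$$
(z,g)=(\mu z+Lz+\eta\cdot\nabla z,\,v)-\int_{\partial\Omega}\alpha\,z\cdot\bar v .
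$$
Here $\|v\|_2+\|v\|_{L^2(\partial\Omega)}\le C\|v\|_{W^{2,q'}}\le C\|g\|_{q'}$. Together with (17), this gives $\|z\|_q\le C(\|z\|_2+\|Lz\|_2)$ with a constant of the required kind.

Now let $\alpha$ be continuous. Choose Lipschitz functions $\alpha_n\ge\alpha$ converging uniformly to $\alpha$, and let $R_n$ be the corresponding resolvents at $\lambda\notin\Pi_\gamma$. The operators $R_n$ and $R_n^*$ are uniformly bounded on each $L^q_\sigma$ and, by (17), from $L^2_\sigma$ to $H^1$. By (4),
$$
\big(R_n(\lambda+L)u-u,\,g\big)=\int_{\partial\Omega}(\alpha-\alpha_n)\,u\cdot\overline{R_n^*g}
\qquad(u\in D(L_q),\ g\in C^\infty_{c,\sigma}(\Omega)). \tag{18}
$$
Used with $\alpha_k$ in place of $\alpha$ and $u=R_kf$, this shows that $(R_n)$ is Cauchy in operator norm on $L^2_\sigma$. By interpolation it is Cauchy on every $L^q_\sigma$.

The limits $R(\lambda)$ satisfy the resolvent identity. Fields in $W^{2,q}$ have traces in $L^2(\partial\Omega)$, so (18) gives $R(\lambda)(\lambda+L_q)u=u$ on $D(L_q)$. Thus $R(\lambda)$ has dense range. The same holds for its adjoint, so $R(\lambda)$ is injective. It is therefore the resolvent of a closed extension of $L_q$.

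For $f\in L^2_\sigma$, weak convergence in $H^1$ shows that $u=R(\lambda)f$ solves $\lambda(u,v)+a(u,v)=(f,v)$ for all $v\in H^1\cap L^2_\sigma$. So this extension is the variational realization. ∎

**Remark.** Let $q>3$, and let $\alpha$ be continuous but not Hölder continuous on any open subset of $\partial\Omega$. Adding a constant, we may assume that $\alpha\ge\alpha_0$, where the constant $\alpha_0>0$ satisfies the curvature condition.

Every $u\in D(L_q)$ lies in $C^{1,1-3/q}(\overline\Omega)$. Near a boundary point where $u\neq0$, the boundary condition would make $\alpha=-2(\mathbb Du)\nu\cdot\bar u/|u|^2$ Hölder continuous. Hence $u=0$ and $[(\mathbb Du)\nu]_\tau=0$ on $\partial\Omega$, so $L_q$ is a restriction of the operator with friction $\alpha_0$.

The restriction is proper. Otherwise, by Lemma 1 and density, the $L^2$ domain for $\alpha_0$, and then the form domain $H^1\cap L^2_\sigma$, would lie in $H^1_0$, which is false. Consequently $\lambda+L_q$ is not surjective for any $\lambda\notin\Pi_1$. This issue does not affect Theorem 1.
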